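# Attack vulnerability of random networks: Exact results for recalculated strategies

Claude

*Autonomous unpublished manuscript*

Holme, Kim, Yoon, and Han found numerically that attacks guided by recalculated degrees or betweenness centralities often do more harm than attacks guided by the initial values. We prove sharper forms of this observation. In the configuration model, for every supercritical degree distribution with finite mean, vertex removal by recalculated degree has a strictly lower threshold than removal by initial degree. At every removed fraction for which the latter leaves a giant component, the former leaves a strictly smaller one, and a strictly smaller average inverse geodesic length. For recalculated betweenness we derive a bound on the largest component that holds on every graph. It implies that this edge attack has the lowest threshold of all possible edge attacks on Erdős–Rényi, configuration, and Barabási–Albert networks. On Erdős–Rényi networks the other three standard edge attacks are strictly worse.

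## I. INTRODUCTION

An attacker can rank the elements of a network once, or rank them again after every removal. Holme *et al.* [1] compared these options for the degree and the betweenness. Their main finding, that recalculation often increases the damage, has been supported by many later simulations, in which recalculated betweenness is usually among the strongest attacks [2, 3].

Theory has progressed along three lines. Vertex removal by initial degree is exactly solved in the configuration model [4, 5], and van der Hofstad and Pandey [6] proved that it is the most harmful rule that uses initial degrees alone. Removal by recalculated degree has been described by rate equations, which are integrated numerically for a chosen degree distribution [7, 8]. Finally, the smallest number of edges whose removal destroys a sparse random graph was determined by Bradonjić, Molloy, and Yan [9], using a spanning tree. Cirigliano *et al.* [10] recently reached that threshold with adaptive rules confined to the 2-core, checking numerically that few removals are wasted.

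To our knowledge, these works give neither a comparison of the two degree attacks for general degree distributions nor a guarantee for recalculated betweenness, whose edge version is the Girvan–Newman algorithm [11]. We provide both. The first shows that recalculated degree beats every rule covered by Ref. [6]. The second shows that recalculated edge betweenness attains the optimum of Ref. [9].

Sections II–IV introduce the quantities, strategies, and networks. Section V contains the general bound. Vertex and edge attacks are treated in Secs. VI and VII, and Sec. VIII collects the conclusions and open problems.

## II. DEFINITIONS OF QUANTITIES

The initial graph has $N$ vertices and $L$ edges, of which $N_{\rm rm}$ or $L_{\rm rm}$ are removed. As in Ref. [1], damage is measured by the size $S$ of the largest component and by $\ell^{-1}$, the average of $1/d(v,w)$ over pairs of distinct remaining vertices. Here $d$ is the geodesic length, and $1/\infty=0$. A subscript $0$ denotes an initial value.

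The betweenness $C_B(e)$ is the sum, over unordered connected pairs, of the fraction of their geodesics that use the edge $e$. The betweenness $C_B(v)$ is defined likewise, with $v$ an inner vertex of the geodesic. Summing over connected pairs on the right-hand sides,

$$\sum_e C_B(e)=\sum d(w,w'),\qquad \sum_v C_B(v)=\sum\,[d(w,w')-1].\tag{1}$$

The cyclomatic number $\mu$ is the number of edges, minus the number of vertices, plus the number of components. No deletion raises $\mu$, and deleting a vertex on a cycle lowers it. Deleting an edge lowers it by one unless the edge is a bridge, that is, lies on no cycle. Hence

$$L_{\rm rm}=\mu_0-\mu+b,\tag{2}$$

where $b$ counts the removed edges that were bridges when removed.

We write "whp" for "with probability tending to one as $N\to\infty$". Limits of random quantities are in probability, and $\mathbb E[Z;B]$ means $\mathbb E[Z\mathbf 1_B]$.

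## III. ATTACK STRATEGIES

The strategies ID and IB remove elements in decreasing order of initial degree and initial betweenness. The strategies RD and RB remove an element of largest current degree and current betweenness. The degree of an edge is the product of the degrees of its ends [1]. Ties in the vertex ID and RD attacks are broken at random. All other results hold for any tie-breaking rule.

## IV. NETWORKS

### A. Configuration model

Vertex $v$ has $d_v$ half-edges, and all half-edges are paired uniformly at random. We assume that the empirical degree distribution converges to the law of a variable $D$, and that its mean converges to $\langle k\rangle=\mathbb ED<\infty$. We also assume $0<\mathbb E[D(D-2)]\le\infty$, so that there is a giant component. If $\sum d_v^2=O(N)$, the graph is simple with probability bounded away from zero [14]. Statements that hold whp then also hold for the uniform simple graph with these degrees.

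We use the following known results for configuration models with bounded degrees. Let the limiting degree $k$ have $\mathbb P(k=1)>0$, and put $\nu=\mathbb E[k(k-1)]/\mathbb Ek$. If $\nu\le1$, all components have size $o(N)$. If $\nu>1$, let $z$ be the unique root in $(0,1)$ of

$$z\,\mathbb Ek=\mathbb E\big[k\{1-(1-z)^{k-1}\}\big].\tag{3}$$

One component then contains a fraction $\rho=\mathbb E[1-(1-z)^k]$ of the vertices, and all others have size $o(N)$ [12]. Two random vertices of the giant component are at distance $(1+o(1))\ln N/\ln\nu$ [13].

With bounded degrees, only $O(N^{3/2})$ pairs are closer than a suitable small multiple of $\ln N$. Therefore

$$\ell^{-1}\ln N\to\rho^2\ln\nu,\tag{4}$$

and the limit is zero when there is no giant component.

### B. Erdős–Rényi and Barabási–Albert models

In the Erdős–Rényi (ER) model each edge is present independently with probability $c/N$, where $c>1$. Given its degrees, it is a uniform simple graph, and $D$ is Poisson with mean $c$. Whp $\mu_0=\Theta(N)$ and all components have diameter $O(\ln N)$ [16]. Also $\ell_0^{-1}=O(1/\ln N)$, since the expected number of pairs within distance $\ln N/(2\ln c)$ is $O(N^{3/2})$.

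In the Barabási–Albert (BA) model each new vertex sends $m\ge2$ edges, one at a time, to vertices chosen in proportion to their degrees. We use the version of Ref. [15], whose degree distribution converges to a law with mean $2m$. It has $L=mN$ edges and $o(N)$ components.

### C. Two common properties

In all three models the degree distribution converges together with its mean. Thus for each $\eta>0$ there is a $K$ such that whp the vertices of degree above $K$ have total degree at most $\eta N$. Any $\eta N/K$ vertices then have total degree at most $2\eta N$.

Iterating this $r$ times shows that, for large $K$, an arbitrarily small fraction of the vertices lie within distance $r$ of a vertex of degree above $K$. Every other vertex has at most $K^{r+1}$ vertices within distance $r$. Since $r$ is arbitrary,

$$\ell_0^{-1}\to0.\tag{5}$$

The second property is known for the ER and configuration models [9, 18]. We give the usual argument in a form that covers all three.

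**Lemma 1.** *For each $\eta>0$ there is an $\varepsilon>0$ such that whp every subgraph with $S\le\varepsilon N$ has $\mu\le5\eta N$.*

*Proof.* Take $K$ as above. Call a vertex exceptional if its degree exceeds $K$ or, in the BA model, if it is among the first $\eta N/K$ vertices. Deleting these vertices lowers $\mu$ by at most $2\eta N$.

Let $W$ be a fixed set of $s\le\varepsilon N$ vertices, and let $r\ge s$. We claim that, for some constant $A$ and all small $\varepsilon$, the probability that $W$ has no exceptional vertex and spans at least $r$ edges is at most $(As/N)^r$. In the ER model it is at most $\binom{\binom s2}{r}(c/N)^r$. In the other models, expose one by one the at most $Ks$ half-edges of $W$, or the edges sent by its vertices. Each lands on a vertex of $W$ of current degree at most $K$ with conditional probability $O(s/N)$. This gives the bound $\binom{Ks}{r}O(s/N)^r$ and proves the claim.

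The expected number of such sets with at least $(1+\eta)s$ edges is at most

$$\sum_{1\le s\le\varepsilon N}\big[eA^{1+\eta}(s/N)^\eta\big]^s,$$

which tends to zero for small $\varepsilon$. So, after the deletion, a component with $s$ vertices has cyclomatic number below $\eta s+1$. Components with $s\ge1/\eta$ contribute at most $2\eta N$ in total. Smaller ones contribute at most one each, and the case $r=s$ shows that the expected number of them with a cycle is bounded. ∎

## V. RELATION BETWEEN BETWEENNESS AND CYCLES

The betweenness of a bridge equals the number of pairs that its removal disconnects. When geodesics are long, the largest betweenness is high, so RB can remove only a few bridges before it runs out of connected pairs.

**Theorem 1.** *On any graph, the RB edge attack with $L_{\rm rm}>\mu_0$ gives*

$$\frac{S(S-1)}{N(N-1)}\le\frac{\ell_0^{-1}L}{L_{\rm rm}-\mu_0},\tag{6}$$

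*and the RB vertex attack with $N_{\rm rm}>\mu_0$ gives*

$$\frac{S(S-1)}{N(N-1)}\le\frac{2\ell_0^{-1}N}{N_{\rm rm}-\mu_0}.\tag{7}$$

*Proof.* Let $Q$ be the current number of connected pairs, and put $\Lambda=\ell_0^{-1}N(N-1)/2$. We may assume that $Q>0$ at the end. Deletions never shorten geodesics, so $\sum1/d\le\Lambda$ at all times. By the Cauchy–Schwarz inequality, $\sum d\ge Q^2/\Lambda$.

By Eq. (1), the edge chosen by RB has $C_B\ge Q^2/(\Lambda L)$. If it is a bridge, $Q$ falls to $Q'=Q-C_B$, and

$$\frac1{Q'}-\frac1Q=\frac{C_B}{QQ'}\ge\frac1{\Lambda L}.$$

Other removals leave $Q$ unchanged. The final value of $Q$ therefore satisfies $b\le\Lambda L/Q$. Now $b\ge L_{\rm rm}-\mu_0$ by Eq. (2), and $Q\ge S(S-1)/2$. This proves Eq. (6).

For vertices, Eq. (7) is immediate if the final $Q$ is below $2\Lambda$. Otherwise Eq. (1) shows that every chosen vertex has $C_B\ge(Q^2/\Lambda-Q)/N\ge Q^2/(2\Lambda N)$. At least $N_{\rm rm}-\mu_0$ of them lie on no cycle when removed. Removing such a vertex disconnects every pair counted in its betweenness, and so raises $1/Q$ by at least $1/(2\Lambda N)$. Summing gives Eq. (7). ∎

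## VI. VERTEX ATTACK

We remove a fraction $f\in(0,1)$ of the vertices of a configuration model. It is convenient to describe a typical vertex by its degree $D$, a label $u$, and one *mark* for each half-edge. The label and the marks are independent and uniform on $(0,1)$. Let $Y(x)$ be the number of marks below $x$.

Under ID, the vertex survives on the event $B_I=\{D+u\le s_I\}$, where $s_I$ is chosen so that $\mathbb P(B_I)=1-f$. The remaining graph is a configuration model. Its limiting degree is distributed as $Y(x_I)$ given $B_I$, with $x_I=\mathbb E[D;B_I]/\langle k\rangle$ [5]. Its branching ratio is $\nu_I=\mathbb E[D(D-1);B_I]/\langle k\rangle$, which decreases continuously in $f$ and equals one at a unique threshold $f_I\in(0,1)$. For $f<f_I$, let $\sigma_I$ and $\lambda_I$ be the positive limits of $S/N$ and $\ell^{-1}\ln N$.

**Theorem 2.** *For every degree distribution of Sec. IV A:*

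*(a) For each $0<f<f_I$ there is a $\delta>0$ such that whp RD gives $S/N\le\sigma_I-\delta$ and $\ell^{-1}\ln N\le\lambda_I-\delta$.*

*(b) For some $f<f_I$, RD gives $S/N\to0$ and $\ell^{-1}\ln N\to0$.*

The proof occupies Secs. VI A–C. It does not require solving the rate equations.

### A. Reduction to one vertex

Give all vertices labels and marks as above, and let RD remove the vertex of highest *priority* $k_v+u_v$, where $k_v$ is the current degree. After each step the remaining graph is a configuration model given its degrees. Breaking ties by labels does not change the law of the numbers of vertices of each degree, and these numbers are all we need.

To remove a vertex, take its unpaired half-edges in a fixed order. Pair each with the unpaired half-edge of largest mark among the others. This generates uniform pairings; the device is adapted from Janson and Luczak [12]. Let $x$ be the mark of the latest partner, with $x=1$ initially. A vertex not yet attacked then has degree $Y_v(x)$.

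Given the past, the unpaired marks are independent and uniform on $(0,x)$. After $j$ pairings, $-\ln x$ is thus a sum of independent exponential variables with means $1/(2L-2i+1)$, $i=1,\dots,j$. Kolmogorov's inequality and the monotonicity of $x$ give

$$\max_j\big|x^2-(1-j/L)\big|\to0.\tag{8}$$

Successive removals have decreasing priorities. Let $X_N(s)$ be the value of $x$ after all removals of priority above $s$. For any nondecreasing $X:[0,\infty)\to[0,1]$, define

$$\tau_X=\max\{K+u:\ K\in\{0,1,\dots\},\ Y(X(K+u))\ge K\}.$$

Vertex $v$ is removed with priority exactly $\tau_{X_N}(v)$. Indeed, its degree at removal is an admissible $K$. If a larger $K$ were admissible, $v$ would have been chosen as soon as all removals of priority above $K+u_v$ were complete.

Write $\tau=\tau_X$. Applying the definition to the least integer $K$ with $K+u>s$ shows that

$$\tau\le s\ \Longrightarrow\ Y(X(s))+u\le s.\tag{9}$$

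In particular, $Y(X(\tau))=\lfloor\tau\rfloor$.

For fixed $d$ and $j$, the fraction of vertices in the event $\{D=d,\ \tau_X\le s,\ Y(y)\ge j\}$ converges to its probability, *uniformly* in $X$, $s$, and $y$. To see this, note that the event is monotone in each of the three. Round $s$, $y$, and the graph of $X$ on $[0,d+1]$ up and down to a grid of mesh $1/n$. This brackets the event between two members of a finite family, whose probabilities differ by $O(1/n)$ because the label and marks are uniform. The law of large numbers applies to that family. We may therefore substitute the random curve $X_N$ for $X$.

Call a run of the process *typical* if these errors and the error in Eq. (8) are below deterministic bounds that tend to zero. The bounds can be chosen so that runs are typical whp.

Consider any sequence of typical runs with $N_{\rm rm}/N\to f$. The priority $s_N$ of the next removal is at most $1+2L/N_{\rm rm}$, so the remaining degrees are bounded. By Helly's theorem, along a subsequence $X_N\to X$ pointwise and $s_N\to s_R$. We call $(X,s_R)$ a *limit*. Almost surely no mark equals any $X(K+u)$, so $\tau_{X_N}=\tau_X$ eventually.

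Removing a vertex of degree $k$ takes between $k/2$ and $k$ pairings. By Eq. (8), for $s<s'$,

$$\mathbb E[\lfloor\tau\rfloor;s<\tau\le s']\le\langle k\rangle\{X(s')^2-X(s)^2\}\le2\,\mathbb E[\lfloor\tau\rfloor;s<\tau\le s'].\tag{10}$$

In the same way,

$$\langle k\rangle\{1-X(s)^2\}\le2\,\mathbb E[D;\tau>s].\tag{11}$$

These bounds have three consequences.

(i) $X$ is continuous and tends to one. Here we use that $\tau$ has no atoms and $\tau\le D+u$.

(ii) Above $s=1$, $\tau$ has no probability on an interval where $X$ is constant.

(iii) $X(3)>0$. Otherwise choose $s_1$ with $X(s_1)=1/2$. By Eq. (9), the event $3<\tau\le s\le s_1$ requires at most $s_1$ marks below $1/2$, and at least three of them below $X(s)$. Equation (10) then gives $\langle k\rangle X(s)^2\le2s_1\{2s_1X(s)\}^3$. This fails when $X(s)$ is small and positive, and such values occur by (i).

Put $x_R=X(s_R)$ and $B_R=\{\tau\le s_R\}$. Then $\mathbb P(B_R)=1-f$, and the limiting degree of the remaining graph is distributed as $Y(x_R)$ given $B_R$. For both attacks,

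$$\mathbb E[Y(x);B]=\langle k\rangle x^2,\qquad (B,x)=(B_R,x_R)\text{ or }(B_I,x_I).\tag{12}$$

For RD this follows by counting unpaired half-edges in Eq. (8).

If $x_R=0$, only $o(N)$ edges remain and both damage measures have limit zero. Suppose $x_R>0$. Then $s_R>1$ by Eqs. (9) and (12), and $x_R<1$ by (ii). Raising marks preserves $B_R$, so degree one has positive probability. The results of Sec. IV A therefore apply.

### B. Comparison of the survivors

**Lemma 2.** *Let $0<y\le x_R$, and let $\phi$ be nondecreasing. Then*

$$\mathbb E[\phi(Y(y));B_R]\le\mathbb E[\phi(Y(y));B_I].$$

*The inequality is strict if $\phi(\lfloor s_R\rfloor)>\phi(0)$.*

*Proof.* On both events $Y(y)\le\max(s_R,s_I)$, so we may take $\phi$ bounded. Put $\Phi=\phi(Y(y))$. Let $A_R$ and $A_I$ be the complements of $B_R$ and $B_I$; both have probability $f$. We must show $\mathbb E[\Phi;A_R]\ge\mathbb E[\Phi;A_I]$.

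For $x\ge y$, define

$$\psi(k,x)=\mathbb E\,\phi\big(\mathrm{Bin}(k,y/x)\big),\qquad g(s)=\psi(\lfloor s\rfloor,X(s)).$$

The function $\psi$ is nondecreasing in $k$ and nonincreasing in $x$. Set

$$\theta=\min_{K\ge\lfloor s_R\rfloor}\psi(K,X(K+1)).$$

The terms never exceed $\sup\phi$ and converge to it, so the minimum is attained at some $K_*$. Put $s_*=K_*+1>s_R$. By monotonicity, $g(s)\ge\theta$ for all $s>s_R$.

Given $D$ and $u$, the variable $\tau$ has finitely many possible values. Whether $\tau=s$, and whether $\tau\le s$, is decided by the marks above $X(s)$. Given those marks, the others are independent and uniform on $(0,X(s))$. It follows that $\mathbb E[\Phi;A_R]=\mathbb E[g(\tau);A_R]$.

For the same reason, with $t=\max(\tau,s_*)$, the variable

$$M=\psi\big(Y(X(t)),X(t)\big)$$

satisfies $\mathbb E[M\mid D,u]=\mathbb E[\Phi\mid D,u]$. If $\tau>s_*$, then $M=g(\tau)\ge\theta$. If $\tau\le s_*$, Eq. (9) gives $Y(X(s_*))\le K_*$, and so $M\le\theta$. Hence

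$$\begin{aligned}\mathbb E[\Phi-\theta;A_R]&=\mathbb E[g(\tau)-\theta;\tau>s_R]\\&\ge\mathbb E[g(\tau)-\theta;\tau>s_*]=\mathbb E(M-\theta)^+\\&\ge\mathbb E[M-\theta;A_I]=\mathbb E[\Phi-\theta;A_I].\end{aligned}\tag{13}$$

The last equality holds because $A_I$ depends only on $D$ and $u$. This proves the weak inequality.

Now assume $\phi(\lfloor s_R\rfloor)>\phi(0)$. For $K\ge\lfloor s_R\rfloor$ the function $\psi(K,\cdot)$ is strictly decreasing. Within each interval $[K,K+1)$, the set where $g=\theta$ is therefore an interval on which $X$ is constant. By (ii), $g(\tau)>\theta$ almost surely on $A_R$.

Suppose that both inequalities in Eq. (13) are equalities. The first forces $A_R=\{\tau>s_*\}$, so that $M>\theta$ on $A_R$. The second then forces $A_R\subseteq A_I$. Thus $A_R=A_I$ up to a null set, and it remains to exclude this.

Choose $s_1$ with $\mathbb P(D+u>s_1)=f/2$. Then $s_1>s_I$, and $s_1>s_R$ because $\tau\le D+u$. We have $X(s_1)<1$. Otherwise $\tau=D+u$ whenever $D+u>s_1$, which contradicts (ii). So, with positive probability, $s_I<D+u\le s_1$ and all marks exceed $X(s_1)$. Such a vertex lies in $A_I$. It has $\tau=u<s_R$, so it does not lie in $A_R$. ∎

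### C. Giant component, geodesics, and threshold

Fix a limit with $x_R>0$. For either attack, given $B$ and $Y(x)=k$, the variable $Y(y)$ is $\mathrm{Bin}(k,y/x)$ for $y\le x$. By Eq. (12), the branching ratio of the remaining graph is

$$\nu=\frac{\mathbb E[Y(y)\{Y(y)-1\};B]}{\langle k\rangle y^2}\qquad(0<y\le x).$$

With $z=y/x$, Eq. (3) becomes $H(y)=\langle k\rangle y^2$, where $H(y)=\mathbb E[Y(y)\mathbf 1\{Y(y)\ge2\};B]$. The ratio $H(y)/y^2$ is nonincreasing, because $1-(1-z)^{k-1}$ is concave for $k\ge1$. If $\nu>1$, the root $y$ gives the limit of $S/N$ as

$$\sigma=\mathbb P(Y(y)\ge1,\ B).$$

We apply Lemma 2 four times, with subscripts marking the attack.

1. Take $\phi(j)=j$ and $y=x_R$. Then $\langle k\rangle x_R^2\le\langle k\rangle x_Rx_I$, so $x_R\le x_I$.

2. Take $\phi(j)=j(j-1)$. If $s_R\ge2$, this gives $\nu_R<\nu_I$. If $s_R<2$, then $\nu_R=0$. Thus $\nu_R<\nu_I$ whenever $\nu_I>0$.

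3. Suppose $\nu_R>1$, and take $\phi(j)=j\mathbf 1\{j\ge2\}$. Then $H_I(y_R)\ge H_R(y_R)=\langle k\rangle y_R^2$, so $y_R\le y_I$.

4. Take $\phi(j)=\mathbf 1\{j\ge1\}$. Then $\sigma_R<\mathbb P(Y(y_R)\ge1,B_I)\le\sigma_I$.

Set $\sigma_R=0$ if $\nu_R\le1$ or $x_R=0$. For $f<f_I$, every limit has $\sigma_R<\sigma_I$. By Eq. (4), the limit of $\ell^{-1}\ln N$ is $\lambda=\sigma^2\ln\nu/(1-f)^2$, or zero if $\sigma=0$. So every limit also has $\lambda_R<\lambda_I$.

The degree laws of all limits at a given $f$ form a closed subset of a finite-dimensional simplex. Each has $\mathbb P(k=1)>0$ or $\mathbb P(k=0)=1$, and at such laws $\sigma$ and $\lambda$ are continuous. Their maxima over all limits are therefore attained, and are below $\sigma_I$ and $\lambda_I$. Every sequence of typical runs has a subsequence converging to a limit, so part (a) follows from Sec. IV A.

For part (b), suppose that for every large $n$ some limit at $f=f_I-1/n$ has $\nu_R>1$. Each such limit has $\mathbb E[k(k-2)]>0$, and hence $s_R\ge3$. A diagonal sequence gives a limit at $f=f_I$ with $s_R\ge3$ and $\mathbb E[k(k-2)]\ge0$. By (iii) it has $x_R>0$, so $\nu_R\ge1=\nu_I$. This contradicts step 2. Thus, for some $n$, all limits have $\sigma_R=\lambda_R=0$, which completes the proof of Theorem 2. ∎

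### D. Betweenness versus degree

On sparse enough ER networks, RB outperforms both degree attacks by an arbitrarily large factor.

**Theorem 3.** *Let $c=1+a$, with $a>0$ fixed and small. Whp RB destroys the giant component with a fraction $\frac23a^3+O(a^4)$ of the vertices, and every vertex attack needs at least $\frac13a^3-O(a^4)$. Both RD and ID need at least $\gamma a^2$, where $\gamma>0$ is an absolute constant.*

*Proof.* Let $\xi<1$ solve $\xi=e^{-c(1-\xi)}$. The numbers of edges and vertices of the giant component [12], with Lemma 1 for the other components, give

$$\mu_0/N\to\tfrac c2(1-\xi^2)-(1-\xi)=\tfrac23a^3+O(a^4).$$

The claim for RB follows from Eqs. (5) and (7).

Deleting a vertex of degree $j\ge2$ in the initial 2-core lowers $\mu$ by at most $j-1$, and other deletions do not change $\mu$. For $j\ge3$, the number $n_j$ of such vertices is asymptotic to $N$ times the Poisson probability of $j$ with mean $c(1-\xi)=O(a)$ [17]. Any attack thus lowers $\mu$ by at most

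$$2N_{\rm rm}+\sum_{j\ge4}(j-3)n_j=2N_{\rm rm}+O(a^4)N.$$

Lemma 1 gives the general lower bound.

For RD, the Cauchy–Schwarz inequality gives $\mathbb E[D^2;A_R]\le C\sqrt f$ with $C$ absolute. Equation (11) then gives $x_R^2\ge1/2$ for small $f$. Since $\mathbb E[Y(x)\{Y(x)-1\}]=c^2x^2$,

$$\nu_I\ge\nu_R\ge c-\frac{\mathbb E[D^2;A_R]}{cx_R^2}\ge1+a-2C\sqrt f.$$

This exceeds one for $f\le\gamma a^2$ if $\gamma$ is small. ∎

## VII. EDGE ATTACK

Let $T(\varepsilon)$ be the number of edges that an attack removes before $S\le\varepsilon N$.

### A. Optimality of recalculated betweenness

**Theorem 4.** *In each model of Sec. IV, RB has $T(\varepsilon)\le\mu_0+o(N)$ for every $\varepsilon>0$. For each $\eta>0$ there is an $\varepsilon>0$ such that whp every edge attack has $T(\varepsilon)\ge\mu_0-\eta N$.*

*Proof.* Equation (6) gives $T(\varepsilon)\le\mu_0+1+2\varepsilon^{-2}\ell_0^{-1}L$ for large $N$. The last term is $o(N)$ by Eq. (5). The lower bound follows from Eq. (2) and Lemma 1. ∎

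The critical fraction of edges for RB is therefore exactly $f_c=\lim\mu_0/L$, and no attack has a smaller one. In the ER model the error term is $O(N/\ln N)$. The values of $f_c$ are listed in Table I.

| Network | $f_c$ for the RB edge attack | Equation for $\xi$ |
|---|---|---|
| Configuration | $1-\xi^2-2(1-\mathbb E\xi^D)/\langle k\rangle$ | $\langle k\rangle\xi=\mathbb E[D\xi^{D-1}]$ |
| ER | $1-\xi^2-2(1-\xi)/c$ | $\xi=e^{-c(1-\xi)}$ |
| BA | $1-1/m$ | |

TABLE I: Thresholds of RB, with $\xi$ the smallest root in $[0,1]$. The first two expressions for $\lim\mu_0/L$ are known [9, 10]. Theorem 4 shows that RB attains them.

At mean degree six, the value used in Ref. [1], we obtain $f_c\approx0.6675$ for the ER model and $f_c=2/3$ for the BA model.

### B. The other three strategies

**Theorem 5.** *In the ER model, for each $c>1$ and $\alpha>0$ there are $\delta,\varepsilon>0$ such that, for large $N$ and with probability at least $1-\alpha$, each of ID, RD, and IB has $T(\varepsilon)\ge\mu_0+\delta N$.*

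*Proof.* It suffices to show that each attack removes $\delta'N$ bridges in its first $\mu_0/2$ steps, for some $\delta'>0$. Indeed, by Lemma 1 we can choose $\varepsilon$ so that the final $\mu$ is below both $\mu_0/2$ and $\delta'N/2$. Equation (2) shows first that $T(\varepsilon)\ge\mu_0/2$, and then that $T(\varepsilon)\ge\mu_0+\delta'N/2$.

*Degree attacks.* Choose $K\ge2$ so large that whp at most $\mu_0/2$ edges have an end of initial degree at least $K$. Whp there are $\Theta(N)$ tree components consisting of two adjacent vertices of degree $K$ and their leaves. The central edge of such a tree is a bridge of degree $K^2$. It outranks the other edges of its tree, so it keeps that degree until it is removed. While a central edge remains, every edge chosen by ID or RD has degree at least $K^2$, and hence an end of initial degree at least $K$. All central edges are thus removed within $\mu_0/2$ steps.

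*Initial betweenness.* Call a vertex $v$ *special* if it has exactly two neighbors $w,w'$, these are nonadjacent, and their other neighbors form disjoint sets $U,U'$ of size $K\ge2$. Whp the number of special vertices is $(p_K+o(1))N$, with $p_K>0$. We show that for most of them both edges have very high betweenness.

Condition on $v$ being special and on $w,w',U,U'$. The graph $G'$ on the other $N-3$ vertices still has independent edges with probability $c/N$. Fix a small $\beta>0$, and let $h$ be the largest integer with $c^h\le\beta N$.

For $h/3\le i\le2h/3$, let $Z_i$ count pairs of disjoint paths in $G'$, one of length $i$ from $U$ and one of length $h-i$ from $U'$. The paths must meet $U\cup U'$ only at their starting points. Then $\mathbb EZ_i=(1+o(1))K^2c^h$. Put $Z=\sum_iZ_i$.

To bound the variance, fix one such pair $\Gamma$. We sum, over pairs $\Gamma'$ sharing an edge with it, the probability that $\Gamma'$ is present given that $\Gamma$ is. Build $\Gamma'$ edge by edge from its starting points. There are three kinds of step:

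- following an edge of $\Gamma$, with weight one;
- taking a new edge to a vertex outside $\Gamma$, with total weight at most $c$;
- *jumping* by a new edge to a vertex of $\Gamma$, with total weight at most $(h+2)c/N$.

Without jumps, each path follows $\Gamma$ for some initial steps and then leaves it for good. These pairs contribute at most $c^h[(K+q)^2-K^2]$, where $q=\sum_{r\ge1}c^{-r}$. A jump is specified by its position, its target, and the direction and length of the stretch of $\Gamma$ that follows. Each jump thus costs a factor $O(h^3/N)$, and pairs with jumps contribute $o(c^h)$. The standard deviation of a sum is at most the sum of the standard deviations, so

$$\frac{\operatorname{Var}Z}{(\mathbb EZ)^2}\le(1+q/K)^2-1+o(1).\tag{14}$$

Each counted pair extends through $w,v,w'$ to a path $\pi$ of length $h+4$. Call $\pi$ *bad* if it is not the unique geodesic between its ends. In that case two vertices of $\pi$, at some distance $r$ along it, are joined by a path of length at most $r$ that has no edge or inner vertex on $\pi$.

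Given that $\pi$ is present, the expected number of such shortcuts with both ends in $G'$ is at most

$$\sum_{r=1}^{h+4}(h+5-r)\sum_{l=1}^{r}\frac{c^l}{N}\le C\beta,$$

where $C$ depends only on $c$. A shortcut with one end at $w$ or $w'$ has $r\le2h/3+3$, and these contribute $O(KN^{-1/3})$. No shortcut ends at $v$. None joins $w$ to $w'$, because they are nonadjacent and $U\cap U'=\emptyset$. The expected number of bad paths is therefore at most $(C\beta+o(1))\mathbb EZ$.

By the Chebyshev and Markov inequalities, $Z\ge\mathbb EZ/2$ and at most $\mathbb EZ/4$ paths are bad, except with probability at most

$$4[(1+q/K)^2-1]+4C\beta+o(1).$$

Choose $\beta$ small and then $K$ large, so that this is below $\alpha/4$. The remaining paths are unique geodesics between distinct pairs. So both edges at $v$ have

$$C_B\ge\frac{\mathbb EZ}{4}\ge\frac{K^2\beta}{13\,c\ln c}\,N\ln N.\tag{15}$$

By Markov's inequality, with probability at least $1-\alpha/2-o(1)$ this holds for at least $p_KN/3$ special vertices.

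By Eq. (1) and the diameter bound, the total edge betweenness is whp at most $C'N^2\ln N$, with $C'$ depending only on $c$. For $K$ large enough, at most $\mu_0/2$ edges satisfy Eq. (15), and IB removes them all within $\mu_0/2$ steps. At each of the special vertices just counted, the second edge removed is a bridge. Special vertices are never adjacent to each other, so these bridges are distinct. ∎

## VIII. SUMMARY AND CONCLUSIONS

For vertex attacks on the configuration model, recalculating degrees always helps. It strictly lowers the threshold, and it strictly lowers both damage measures of Ref. [1] at every removed fraction below the ID threshold. No moment beyond the mean degree is needed. The reason is Eq. (13): RD is greedy for a whole family of martingales at once, and this family determines both the giant component and its geodesic lengths.

For edge attacks, recalculated betweenness has the best possible threshold on three standard network models. On ER networks it is the only one of the four strategies with this property. The underlying bound, Eq. (6), holds on every graph and involves only the initial values of $N$, $L$, $\mu$, and $\ell^{-1}$.

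The comparisons do not cover clustered networks. Lemma 1 fails when short cycles are abundant, and Ref. [1] reports that RD can do less harm than ID on Watts–Strogatz networks. We have also not compared RB with IB for vertices, or RD with ID for edges. For the RB vertex attack we have bounds on the threshold but not its exact value. Whether the collapse under RB is discontinuous, as the simulations of Ref. [3] suggest for vertices, remains open.
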